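\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title[The index theorem for $\Z/2$-harmonic spinors]{A short proof of the index theorem for $\Z/2$-harmonic spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahashi showed that, for a fixed metric on a closed 3-manifold, the moduli space of nondegenerate $\Z/2$-harmonic spinors has virtual dimension zero. This paper gives an elementary proof. Multiplication by a function with values in the unit quaternions turns the linearized condition along the zero locus into a constant one, and changes the Dirac operator only by a bounded term. The constant condition is then handled by integration by parts in one variable.
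\end{abstract}
\maketitle

\section{Introduction and Main theorem}
Fix a closed oriented 3-manifold $M$ with a spin structure. Given a smooth metric $g$ and an embedded circle $\Sigma$, let $\mathcal{S}_{g,\Sigma}$ be the spinor bundle of $g$ twisted by a Euclidean line bundle on $M-\Sigma$ with monodromy $-1$ around $\Sigma$. Let $D$ be its Dirac operator. The moduli space $\mathfrak{M}$ consists of the triples $(g,\Sigma,\psi)$ with $\psi\in L^2_1(\mathcal{S}_{g,\Sigma})$ such that $D\psi=0$, the function $|\psi|$ is H\"older continuous on $M$, and
\begin{align}\label{nondeg}
|\psi|\geq c\,\mathrm{dist}(\cdot,\Sigma)^{\frac12}\quad\text{near }\Sigma,\text{ for some }c>0.
\end{align}
Spinors of this kind arise as limits of divergent sequences in gauge theory; see Taubes \cite{Tau} and Haydys and Walpuski \cite{HW}.

In \cite{T1}, Takahashi describes $\mathfrak{M}$ near a point, for a fixed metric, as the zero set of a map from a ball in a vector space $\K_0$ to a vector space $\K_1$. We recall these spaces in Definition \ref{def}. The main theorem of \cite{T2} compares their dimensions.

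\begin{theorem}[{\cite[Theorem 1.2]{T2}}]\label{main}
For $(g,\Sigma,\psi)\in\mathfrak{M}$, the spaces $\K_0$ and $\K_1$ have equal finite dimension. So the moduli space for the fixed metric $g$ has virtual dimension zero.
\end{theorem}

\begin{remark}
The definition of $\mathfrak{M}$ allows $C^1$ curves, but $\K_0$ and $\K_1$ are constructed when $\Sigma$ is $C^2$ \cite[Theorem 1.5]{T1}, and this is the regularity we use. No point of $\mathfrak{M}$ is lost: \eqref{nondeg} gives $\psi$ the lowest possible frequency, $\frac12$, along $\Sigma$, and Li, Parise and Zhang \cite[Theorem 1]{LPZ} prove that a branching locus is smooth near its points of frequency $\frac12$. We impose no condition on $g$ near $\Sigma$. The proof also applies to a link, with one tubular neighborhood for each component.
\end{remark}

Several proofs are known. The original one splits the leading coefficients of harmonic spinors into two spectral subspaces, and relies on two Fredholm theorems from \cite{T1}. Haydys, Mazzeo and Takahashi \cite{HMT} recast the problem as a self-adjoint elliptic boundary problem and apply the edge calculus. Parker \cite{P} reduces the linearization to an elliptic pseudodifferential operator on $\Sigma$. Bera and Walpuski \cite{BW} describe all closed extensions of $D$ and develop a regularity theory with a symbolic criterion, on which He, Parker and Walpuski \cite{HPW} base their deformation theory. The common difficulty is a condition along $\Sigma$ whose coefficients vary with $\psi$.

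Our observation is that this condition can be made constant before any analysis is done. In dimension three the quaternions act on spinors and commute with $D$. The normalized leading coefficient of $\psi$ is a loop of unit quaternions, and it extends over $M$ because $S^3$ is simply connected. Conjugation by the extension adds a bounded term to $D$. The condition becomes the vanishing of the second component of the leading coefficient, and for this condition the boundary term in the basic $L^2$ identity is exactly zero. We therefore need no parametrix, symbol calculus, regularity theory along $\Sigma$, Bessel functions or deformation of the metric. Besides elementary Hilbert space theory, we use only interior elliptic regularity and the Rellich and trace theorems.

The other ideas are not new. That the index vanishes because of self-adjointness is the point of view of \cite{HMT} and \cite{BW}. For links in $S^3$, the self-adjoint extension given by the constant condition is the half-flux case of the operators of Portmann, Sok and Solovej \cite{PSS}. Separation of variables in a flat model goes back to \cite{T1} in this problem. Changing a boundary or transmission condition by a gauge function is a familiar device for Dirac operators; see for example \cite{Mas}.

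Section 2 reduces Theorem \ref{main} to Proposition \ref{key}, in which $\psi$ does not appear. Section 3 proves that proposition. As in \cite{T2} and \cite{HMT}, the leading coefficient of $\psi$ is first taken to be smooth. The appendix shows that continuity is enough, so no regularity theorem for $\psi$ is needed. We do not discuss the conditional 4-dimensional formula of \cite{T2}.

\section{Preliminary: Reduction to a constant condition}
\subsection{Notation}
All dimensions are real, and $L^2$ carries the real inner product $(u,v)=\re\int\langle u,v\rangle$.

Let $t\in S^1=\mathbb{R}/\ell\Z$ be the arc length on $\Sigma$. Choose an oriented orthonormal $C^1$ frame along $\Sigma$ whose first vector is $\partial_t$. The normal exponential map gives $C^1$ coordinates $(t,z)$, with $z=x+iy=re^{i\theta}$, on a thin tube $N=\{r<R\}$. Parallel transport along normal geodesics extends the frame to a $C^1$ frame on $N$, which differs from $\partial=(\partial_t,\partial_x,\partial_y)$ by $O(r)$. In the associated spinor frame,
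\begin{align}\label{model}
D=D_0+O(r)\,\partial+O(1),\qquad
D_0=\begin{pmatrix}-i\partial_t&2\partial_z\\-2\partial_{\bar z}&i\partial_t\end{pmatrix},
\end{align}
and the volume form is $(1+O(r))\,r\,dr\,d\theta\,dt$. We write a spinor on $N-\Sigma$ as
\begin{align*}
u=\Big(\frac{a}{\sqrt z},\frac{b}{\sqrt{\bar z}}\Big),\qquad \hat u:=(a,b),
\end{align*}
where $\sqrt{\bar z}$ is the conjugate of $\sqrt z$. Then $|u|^2\,r\,dr\,d\theta\,dt=|\hat u|^2\,dr\,d\theta\,dt$. The function $\hat u$ is periodic in $\theta$. It is periodic or antiperiodic in $t$, depending on the bundle, and accordingly we allow functions on $S^1$ to be antiperiodic.

Let $E=\{u\in L^2\mid Du\in L^2\}$, where $Du$ is taken in distributions on $M-\Sigma$, with the graph norm $\|\cdot\|_E$. By interior regularity, $E\subset L^2_{1,loc}(M-\Sigma)$. The leading coefficient of $u\in E$ is
\begin{align*}
B(u)=(B^+(u),B^-(u))=\lim_{r\to0}\frac1{2\pi}\int_0^{2\pi}\hat u(\cdot,r,\theta)\,d\theta.
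\end{align*}
We check in Section 3.2 that this limit exists in the Sobolev space $L^2_{-1/2}(S^1;\C^2)$ and depends continuously on $u$. If $u=(c^+(t)/\sqrt z,\,c^-(t)/\sqrt{\bar z})+o(r^{-\frac12})$, then $B(u)=(c^+,c^-)$, as in \cite{T2}. Put
\begin{align*}
E_\partial=\{u\in E\mid B(u)\in L^2(S^1;\C^2)\},\qquad X=\ker(D|_{E_\partial}).
\end{align*}

The spinor $\psi$ enters the definition of $\K_0$ and $\K_1$ only through the pair $d=(d^+,d^-)$ in its expansion
\begin{align*}
\psi=\big(d^+(t)\sqrt z,\ d^-(t)\sqrt{\bar z}\big)+o(r^{\frac12}).
\end{align*}
This pair is continuous, being a uniform limit of continuous functions, and it is nowhere zero by \eqref{nondeg}.

\begin{definition}[{\cite[Section 2.2]{T2}}]\label{def}
Let $\T_d(c^+,c^-)=\bar d^-c^+-d^+\bar c^-$, and consider the real-linear map $\T_dB|_X:X\to L^2(S^1;\C)$. Then
\begin{align*}
\K_0=\ker(\T_dB|_X),\qquad \K_1=\coker(\T_dB|_X)\times\ker(D|_{L^2_1}).
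\end{align*}
\end{definition}

In \cite{T2} the domain is written $\ker(D|_{L^2})$ and $B$ is regarded as $L^2$-valued. The space $X$ is the part of that kernel on which $B$ is $L^2$-valued; compare \cite[Section 1.2]{T1}. Remark \ref{whole} treats the whole kernel.

All the analysis we need is contained in the following proposition.

\begin{pro}\label{key}
Let $E_0=\{u\in E\mid B^-(u)=0\}$.
\begin{itemize}
\item[a)] $D$ is self-adjoint on the domain $E_0$, the inclusion $E_0\to L^2$ is compact, and $E_0\subset E_\partial$.
\item[b)] $B^-:E_\partial\to L^2(S^1;\C)$ is onto.
\item[c)] The orthogonal complement of $D(E_\partial)$ in $L^2$ is $\ker(D|_{L^2_1})$.
\end{itemize}
\end{pro}

\subsection{The quaternionic rotation}
Suppose that $d$ is smooth and nowhere zero. If $\mu(t)$ is a nowhere zero complex function, replacing $d$ by $(\mu d^+,\bar\mu d^-)$ replaces $\T_d$ by $\mu\T_d$. This changes neither $\K_0$ nor the dimension of $\K_1$. Take $\mu=1/|d|$ if $d$ is periodic, and $\mu=e^{i\pi t/\ell}/|d|$ if $d$ is antiperiodic. We may then assume that $d$ is a loop in the unit sphere $S^3\subset\C^2$. This loop is contractible, so there is a $C^1$ map
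\begin{align*}
(\alpha,\beta):M\to S^3
\end{align*}
which equals $d(t)$ near $\Sigma$ and is constant outside $N$.

The antilinear map $J(u^+,u^-)=(-\bar u^-,\bar u^+)$ of $\C^2$ commutes with $SU(2)=Spin(3)$ and with Clifford multiplication. So it acts on $\mathcal{S}_{g,\Sigma}$ and commutes with $D$. Define
\begin{align*}
Q=\alpha+\beta J,\qquad\text{that is,}\qquad Q(u^+,u^-)=(\alpha u^+-\beta\bar u^-,\ \alpha u^-+\beta\bar u^+).
\end{align*}
This is a real-linear isometry of each fiber, with inverse $\bar\alpha-\beta J$. The Leibniz rule gives $D(Qu)=QDu+\nabla\alpha\cdot u+\nabla\beta\cdot Ju$, and similarly for $Q^{-1}$. Hence $QE=E$ and
\begin{align}\label{conj}
Q^{-1}DQ=D+A,
\end{align}
where $A$ is a bounded bundle map. It is symmetric, because $D$ and $Q^{-1}DQ$ are both symmetric on sections with compact support in $M-\Sigma$.

Conjugation exchanges $\sqrt z$ and $\sqrt{\bar z}$, so $\widehat{Qu}=Q\hat u$. Near $\Sigma$, the map $Q$ is a smooth function of $t$ alone. Therefore $B(Qu)=QB(u)$, and $QE_\partial=E_\partial$. Finally, on $\Sigma$ we have
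\begin{align*}
\T_dQ(c^+,c^-)=\bar\beta(\alpha c^+-\beta\bar c^-)-\alpha(\bar\alpha\bar c^-+\bar\beta c^+)=-\bar c^-,
\end{align*}
and so
\begin{align}\label{rot}
\T_dB(Qu)=-\overline{B^-(u)}.
\end{align}

\subsection{Proof of Theorem \ref{main}}
Here $d$ is smooth; the appendix extends the conclusion to continuous $d$. By \eqref{rot} and parts a) and b) of Proposition \ref{key}, the map $\T_dB:E_\partial\to L^2(S^1;\C)$ is onto, and its kernel is $QE_0$. In particular $\K_0=\ker(D|_{QE_0})$.

A bounded symmetric perturbation preserves self-adjointness. So by \eqref{conj} and part a), $D$ is self-adjoint on $QE_0$, and this domain embeds compactly in $L^2$. It follows that
\begin{align*}
\dim\K_0<\infty,\qquad D(QE_0)=\K_0^\perp.
\end{align*}
The space $D(E_\partial)$ contains this closed subspace of finite codimension, so it is closed. By part c), it equals $\ker(D|_{L^2_1})^\perp$. The maps $\T_dB$ and $D$ now induce isomorphisms
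\begin{align*}
\coker(\T_dB|_X)\ \cong\ \frac{E_\partial}{X+QE_0}\ \cong\ \frac{D(E_\partial)}{D(QE_0)}\ =\ \frac{\ker(D|_{L^2_1})^\perp}{\K_0^\perp}.
\end{align*}
The last space has dimension $\dim\K_0-\dim\ker(D|_{L^2_1})$. Hence $\dim\K_1=\dim\K_0$. \qed

\section{Proof of Proposition \ref{key}}
\subsection{Comparison with the flat operator}
Fix a smooth function $\chi(r)$ with $\chi=1$ for $r\leq R/4$ and $\chi=0$ for $r\geq R/2$. For $u,v\in E$, put
\begin{align*}
G(u,v)=(Du,v)-(u,Dv).
\end{align*}
This is zero if $u$ or $v$ vanishes near $\Sigma$, so $G(u,v)=G(\chi u,\chi v)$.

\begin{pro}\label{flat}
Let $R$ be small, and let $u,v\in L^2\cap L^2_{1,loc}(M-\Sigma)$ be supported in $\{r\leq R/2\}$.
\begin{itemize}
\item[a)] $u\in E$ if and only if $D_0u\in L^2$, and in that case $\|D_0u\|\leq C\|u\|_E$.
\item[b)] If $u,v\in E$, then $G(u,v)$ can be computed with $D_0$ and the flat volume form.
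\end{itemize}
\end{pro}

\begin{proof}
If $\phi\in L^2_1$ has compact support in $N-\Sigma$, integration by parts gives $\|\partial\phi\|=\|D_0\phi\|$ for the flat volume form. For small $R$, the term $O(r)\partial$ in \eqref{model} can be absorbed. So $\|\partial\phi\|\leq C(\|P\phi\|+\|\phi\|)$ holds for both $P=D_0$ and $P=D$. Take $\phi=\max(r-\varepsilon,0)\,u$ and let $\varepsilon\to0$. For either choice of $P$ we obtain
\begin{align*}
\|r\,\partial u\|\leq C(\|Pu\|+\|u\|).
\end{align*}
Together with \eqref{model}, this proves a).

For b), let $\rho_\varepsilon=1-\chi(r/\varepsilon)$. From $G(\rho_\varepsilon u,v)=0$ we get
\begin{align*}
G(u,v)=-\lim_{\varepsilon\to0}([D,\rho_\varepsilon]u,v),
\end{align*}
and the same formula holds in the flat case. The two commutators are supported in $\{r\leq\varepsilon R\}$. There they have size $O(1/\varepsilon)$ and differ by $O(1)$, while the ratio of the volume forms is $1+O(\varepsilon)$. So the two pairings differ by at most $C\int_{r\leq\varepsilon R}|u||v|$, which tends to zero.
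\end{proof}

\subsection{Integration by parts}
We use Hardy's inequality in the following form. Norms of functions of $r$ are taken in $L^2((0,\infty),dr)$.

\begin{pro}\label{hardy}
Let $k\in\Z$. Let $f\in L^2(0,\infty)$ be locally absolutely continuous and zero for large $r$, and suppose that $h=f'-kf/r\in L^2$. Then
\begin{align*}
\|f'\|+\|kf/r\|\leq5\|h\|,
\end{align*}
so $f$ is continuous up to $r=0$. If $k\neq0$, then $f(0)=0$. Whenever $f(0)=0$, we have $\|f/r\|\leq2\|h\|$.
\end{pro}

\begin{proof}
Integrating $(r^{-k}f)'=r^{-k}h$ gives
\begin{align*}
\frac{f(r)}r=
\begin{cases}
-\int_1^\infty s^{-k}h(rs)\,ds,&k\geq1,\\[1mm]
c\,r^{k-1}+\int_0^1s^{-k}h(rs)\,ds,&k\leq0.
\end{cases}
\end{align*}
Since $\|h(s\,\cdot)\|=s^{-\frac12}\|h\|$, Minkowski's inequality bounds the norm of either integral by $\|h\|/|k-\frac12|$. If $k<0$, then $c=0$ because $f\in L^2$. If $k=0$, then $c=f(0)$. All the claims follow, since $|k|\leq2|k-\frac12|$.
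\end{proof}

For $u\in E$, expand
\begin{align*}
w:=\widehat{\chi u}=\sum_{k,\lambda}w_{k\lambda}(r)\,e^{i(k\theta+\lambda t)}.
\end{align*}
Here $k\in\Z$, and $\lambda$ ranges over $\frac{2\pi}\ell\Z$ in the periodic case and over $\frac{2\pi}\ell(\Z+\frac12)$ in the antiperiodic case. We have $2\partial_z=e^{-i\theta}(\partial_r-\frac ir\partial_\theta)$, and $2\partial_{\bar z}$ is its conjugate. So $D_0$ acts on a coefficient $w_{k\lambda}=(a,b)$ by
\begin{align}\label{mode}
D_{k\lambda}(a,b)=(\lambda a+h_b,\ -\lambda b-h_a),\qquad h_a=a'-\frac kra,\quad h_b=b'+\frac krb.
\end{align}
By Proposition \ref{flat} a) and Parseval's identity,
\begin{align}\label{parseval}
\sum_{k,\lambda}\big(\|w_{k\lambda}\|^2+\|D_{k\lambda}w_{k\lambda}\|^2\big)\leq C\|u\|_E^2.
\end{align}
In particular $h_a,h_b\in L^2$. By Proposition \ref{hardy}, every $w_{k\lambda}$ lies in $L^2_1(0,\infty)$, and $w_{k\lambda}(0)=0$ unless $k=0$. For $k=0$, \eqref{mode} gives
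\begin{align*}
\sup_r|w_{0\lambda}|^2\leq2\|w_{0\lambda}\|\|w_{0\lambda}'\|\leq2(1+|\lambda|)\big(\|w_{0\lambda}\|^2+\|D_{0\lambda}w_{0\lambda}\|^2\big).
\end{align*}
By \eqref{parseval} and dominated convergence, the limit $B(u)$ exists in $L^2_{-1/2}$ and has norm at most $C\|u\|_E$. Its Fourier coefficients are $B_\lambda(u)=w_{0\lambda}(0)$.

Now we integrate by parts in $r$. Since $a\bar h_b+h_a\bar b=(a\bar b)'$, we have
\begin{align}\label{energy}
\|D_{k\lambda}(a,b)\|^2=\lambda^2\big(\|a\|^2+\|b\|^2\big)+\|h_a\|^2+\|h_b\|^2-2\lambda\re\big(a(0)\bar b(0)\big).
\end{align}
Similarly, for a second pair $(p,q)$, we have pointwise
\begin{align*}
\langle D_{k\lambda}(a,b),(p,q)\rangle-\langle(a,b),D_{k\lambda}(p,q)\rangle=(b\bar p-a\bar q)'.
\end{align*}
Integrate this, sum over $k$ and $\lambda$, and use Proposition \ref{flat} b). For all $u,v\in E$ we get
\begin{align}\label{green}
G(u,v)=2\pi\ell\sum_\lambda\re\Big(B^+_\lambda(u)\overline{B^-_\lambda(v)}-B^-_\lambda(u)\overline{B^+_\lambda(v)}\Big).
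\end{align}

\subsection{Completion of the proof}
For $c\in\C^2$, define a spinor $u_{c,\lambda}$ by $\hat u_{c,\lambda}=\chi(r)\,c\,e^{i\lambda t}$. By \eqref{mode} and Proposition \ref{flat} a), it lies in $E_\partial$, and $B(u_{c,\lambda})=c\,e^{i\lambda t}$.

\begin{proof}[Proof of a)]
By \eqref{green}, $D$ is symmetric on $E_0$. Let $v$ be in the domain of the adjoint. Testing against sections with compact support in $M-\Sigma$ shows that $v\in E$ and that the adjoint sends $v$ to $Dv$. So $G(u,v)=0$ for all $u\in E_0$. Taking $u=u_{c,\lambda}$ with $c\in\C\times\{0\}$ in \eqref{green} gives $B^-(v)=0$. Thus $D$ is self-adjoint on $E_0$.

If $u\in E_0$, then $b(0)=0$ in every mode, so the last term of \eqref{energy} vanishes. Summing \eqref{energy} and using Proposition \ref{hardy} and \eqref{parseval}, we get
\begin{align}\label{box}
\int\Big(|w|^2+|\partial_tw|^2+|\partial_rw|^2+\frac{|\partial_\theta w|^2}{r^2}\Big)\,dr\,d\theta\,dt\leq C\|u\|_E^2.
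\end{align}
This bounds $w$ in the ordinary space $L^2_1$ of the box $(0,\ell)\times(0,R)\times(0,2\pi)$. The trace theorem gives $B(u)\in L^2$, and Rellich's theorem shows that $u\mapsto\chi u$ is compact from $E_0$ to $L^2$. The map $u\mapsto(1-\chi)u$ is compact by the interior elliptic estimate and Rellich's theorem.
\end{proof}

\begin{proof}[Proof of b)]
Put $s_\lambda=1$ for $\lambda\geq0$ and $s_\lambda=-1$ for $\lambda<0$. Given $f=\sum f_\lambda e^{i\lambda t}$ in $L^2(S^1;\C)$, let
\begin{align}\label{ext}
\hat u=\chi(r)\sum_\lambda f_\lambda\,(s_\lambda,1)\,e^{i\lambda t-|\lambda|r}.
\end{align}
The sum is smooth for $r>0$ and square integrable over the box. By \eqref{mode}, each term is annihilated by $D_0$. Hence $u\in E$ by Proposition \ref{flat} a). Its leading coefficient is $(\sum s_\lambda f_\lambda e^{i\lambda t},f)$, which lies in $L^2$.
\end{proof}

\begin{proof}[Proof of c)]
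A spinor $v\in L^2$ is orthogonal to $D(E_\partial)$ if and only if $Dv=0$ and $G(u,v)=0$ for all $u\in E_\partial$. By \eqref{green} and the spinors $u_{c,\lambda}$, the second condition is equivalent to $B(v)=0$. So it suffices to show, for $v\in E$, that $B(v)=0$ if and only if $v\in L^2_1$. Let $w=\widehat{\chi v}$.

Suppose that $B(v)=0$. Then \eqref{box} holds. Moreover every $w_{k\lambda}(0)$ is zero, so $w/r\in L^2$ by Proposition \ref{hardy}, \eqref{energy} and \eqref{parseval}. These two bounds give $\partial(\chi v)\in L^2$, and hence $v\in L^2_1$.

Conversely, suppose that $v\in L^2_1$. Then $r^{-1}\partial_\theta(\chi v)\in L^2$. If $w_{0\lambda}=(a,b)$, the corresponding coefficient of this spinor is $\frac i{2r}(-a,b)$. So $a/r$ and $b/r$ lie in $L^2$, which forces $a(0)=b(0)=0$. Thus $B(v)=0$.
\end{proof}

\begin{remark}\label{whole}
For smooth $d$, one can also regard $\T_dB$ as a map from all of $\ker(D|_{L^2})$ to $L^2_{-1/2}(S^1;\C)$. Formula \eqref{ext} defines an element of $E$ for every $f\in L^2_{-1/2}$, and the proof of c) applies to $D(E)$. So Section 2.3 holds with $E$ in place of $E_\partial$. It gives the same kernel and an isomorphic cokernel.
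\end{remark}

\section{Appendix: Continuous leading coefficients}
The space $X$ is a Hilbert space with the norm $\|u\|_X^2=\|u\|^2+\|B(u)\|^2$. For smooth $d$, we have shown that the bounded operator $\T_dB|_X$ is Fredholm of index $\dim\ker(D|_{L^2_1})$. This statement is equivalent to Theorem \ref{main}, and we now deduce it for every continuous nowhere zero $d$.

Normalize $d$ to be a loop in $S^3$ as in Section 2.2. Choose a smooth loop $d_0$ in $S^3$ with $|d-d_0|\leq\frac14$, and let $Q$ be the rotation associated with $d_0$. Put $d_\tau=(1-\tau)d_0+\tau d$ for $0\leq\tau\leq1$.

Take $k=0$ in \eqref{energy}, and apply the inequality $\lambda^2\|f\|^2+\|f'\|^2\geq|\lambda||f(0)|^2$ to $a$ and $b$. This gives
\begin{align*}
|\lambda|\,|B^+_\lambda(u)-s_\lambda B^-_\lambda(u)|^2\leq\|D_{0\lambda}w_{0\lambda}\|^2.
\end{align*}
So the map $\Gamma u=\sum_\lambda(B_\lambda^+(u)-s_\lambda B_\lambda^-(u))e^{i\lambda t}$ is bounded from $E$ to $L^2_{1/2}(S^1;\C)$, and therefore compact from $E$ to $L^2(S^1;\C)$.

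On $E_\partial$ we have $\|B(u)\|\leq2\|B^-(u)\|+\|\Gamma u\|$. Apply this to $Q^{-1}u$, and use \eqref{rot} and the pointwise bound $|\T_{d_\tau}c-\T_{d_0}c|\leq\frac14|c|$. We obtain
\begin{align*}
\|B(u)\|\leq2\|\T_{d_\tau}B(u)\|+\tfrac12\|B(u)\|+\|\Gamma Q^{-1}u\|.
\end{align*}
Since $\T_{d_0}B|_X$ is Fredholm, we also have $\|u\|_X\leq C\|B(u)\|+\|\Pi u\|_X$ on $X$, where $\Pi$ is the orthogonal projection onto its kernel. Combining the two inequalities,
\begin{align*}
\|u\|_X\leq C\big(\|\T_{d_\tau}B(u)\|+\|\Gamma Q^{-1}u\|+\|\Pi u\|_X\big),\qquad u\in X.
\end{align*}
The operators $\Gamma Q^{-1}$ and $\Pi$ are compact, so each $\T_{d_\tau}B|_X$ has closed range and finite dimensional kernel. The index is constant along a norm-continuous path of such operators \cite[Chapter IV, Theorem 5.17]{K}. Hence $\T_dB|_X$ is Fredholm, with the same index as $\T_{d_0}B|_X$. \qed

\end{document}
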